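\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{On Feng's density theorem for polynomials\\
with bounded integer coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y_m(q)$ be the set of values taken at a real number $q>1$ by the integer
polynomials whose coefficients have modulus at most $m$. Feng proved, building
on a theorem of Akiyama and Komornik, that $Y_m(q)$ is dense in $\R$ exactly
when $q$ is less than $m+1$ and is not a Pisot number. We give a short,
elementary and self-contained proof of the full result. The theorem of Akiyama
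and Komornik is not used.
\end{abstract}

\section{Introduction}

Fix a real number $q>1$ and an integer $m\geq 1$. Call a polynomial
\emph{admissible} if its coefficients belong to $\{0,\pm1,\ldots,\pm m\}$, and
put
$$
Y_m(q)=\{P(q):\ P \text{ is admissible}\}.
$$
Our purpose is to give a short solution of the following problem, which was
settled by Feng \cite{Feng}.

\begin{ques}\label{ques}
When is $Y_m(q)$ dense in $\R$?
\end{ques}

There are two classical obstructions, and each makes $0$ an isolated point of
$Y_m(q)$. The first is $q\geq m+1$ (Erd\H{o}s and Komornik \cite{EK}). In this
case $|y|\geq1$ and $|\epsilon|\leq m$ imply $|qy+\epsilon|\geq 1$, so Horner's
rule gives $|P(q)|\geq1$ for every non-zero admissible $P$. The second is that
$q$ is a \emph{Pisot number}, that is, an algebraic integer whose other
conjugates $p$ all satisfy $|p|<1$ (Garsia \cite{Gar}). If $P$ is admissible and
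$P(q)\neq0$, then the norm $P(q)\prod_p P(p)$ is a non-zero integer, while
$|P(p)|\leq m/(1-|p|)$. Hence $|P(q)|\geq\prod_p\frac{1-|p|}{m}$.

Feng's theorem says that there is no other obstruction.

\begin{thm}[Feng \cite{Feng}]\label{thm-main}
The set $Y_m(q)$ is dense in $\R$ precisely when $q<m+1$ and $q$ is not a Pisot
number.
\end{thm}

Drobot \cite{Dro} observed that $Y_m(q)$ is dense as soon as $0$ is not isolated
in it. Here is the argument. Suppose that $0$ is not isolated, and let $\eta>0$.
Since $Y_m(q)$ is symmetric, for every $N$ it contains some
$y\in(0,\eta q^{-N}]$, and then $q^ny\in(\eta/q,\eta]$ for some $n\geq N$. We
can therefore choose, one after another, admissible polynomials $P_1,P_2,\ldots$
with $P_j(q)\in(\eta/q,\eta]$ such that no power of the variable occurs in two
of them. The sums $P_1(q)+\cdots+P_j(q)$, $j\geq0$, lie in $Y_m(q)$ and increase
from $0$ to infinity in steps of at most $\eta$. By symmetry, every real number
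is within $\eta$ of $Y_m(q)$.

Let $X_m(q)$ be the set of values at $q$ of the polynomials with coefficients in
$\{0,1,\ldots,m\}$. It has finitely many points in each bounded interval, and
$Y_m(q)=X_m(q)-X_m(q)$. By a \emph{gap} of $X_m(q)$ we mean the distance between
two consecutive points. With Drobot's observation, Theorem \ref{thm-main} takes
the following form, in which it answered a question of Erd\H{o}s, Jo\'o and
Komornik \cite{EJK}.

\begin{cor}[Feng \cite{Feng}]
The set $X_m(q)$ has arbitrarily small gaps precisely when $q<m+1$ and $q$ is
not a Pisot number.
\end{cor}

Theorem \ref{thm-main} was reached in stages. For a non-Pisot number $q$,
Bugeaud \cite{Bug} obtained density for all sufficiently large $m$, and
Erd\H{o}s and Komornik \cite{EK} for
$m\geq\lceil q-q^{-1}\rceil+\lceil q-1\rceil$. Sidorov and Solomyak \cite{SS}
treated numbers that are not Perron numbers. Akiyama and Komornik \cite{AK}
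proved that $Y_m(q)$ has an accumulation point in $\R$ whenever $q<m+1$ is not a
Pisot number. Feng then showed that $0$ must be such a point. He did so by
proving that the weak separation condition implies the finite type condition for
homogeneous iterated function systems whose attractor is an interval; see
\cite{HHR} for an extension. Recently Bandt and Meyer \cite[Section 2]{BM}
pointed out that the resulting proof is far from self-contained. Using harmonic
analysis, they gave a more direct proof of a weaker statement: if $q<m+1$ and
$0$ is isolated in $Y_{4m}(q)$, then $q$ is a Pisot number.

In view of the arguments above, Theorem \ref{thm-main} reduces to the following
assertion, which we prove directly.

\begin{thm}\label{thm-pisot}
If $1<q<m+1$ and $0$ is an isolated point of $Y_m(q)$, then $q$ is a Pisot
number.
\end{thm}

Two ideas in the proof come from earlier work. One is to consider an interval
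containing as many points of $X_m(q)$ as possible. It is taken from \cite{Feng},
where it is attributed to \cite{FL}. The other is to construct an expansion in
base $q$ whose digits have prescribed signs, and to apply a Galois conjugation
to its finitely many remainders. It is due to Erd\H{o}s and Komornik \cite{EK},
and is also the basis of \cite{AK}.

The main new point is the choice of the number to be expanded. In \cite{EK,AK}
this number is $1$. Not every pattern of signs is available for it, and
overcoming this is a principal difficulty in \cite{AK}. We use instead two
points $z\leq0<z+1$ of $Y_m(q)$. For \emph{every} pattern of signs, one of the
two has an expansion with that pattern. As a result, a single argument excludes
all other conjugates of modulus at least $1$.

Section \ref{S-2} contains the proof of Theorem \ref{thm-pisot}. In Section
\ref{S-3} we compare it with the earlier proof and state a question.

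\section{Gaps, expansions and the proof of Theorem \ref{thm-pisot}}\label{S-2}

Throughout this section $1<q<m+1$. We write $X=X_m(q)$, $Y=Y_m(q)$ and
$$
R=\frac{m}{q-1}>1,\qquad D=\{0,1,\ldots,m\},\qquad
D_n=D+qD+\cdots+q^{n-1}D .
$$
Thus $X$ is the increasing union of the finite sets $D_n$, and
$q^nX+D_n\subset X$.

We need two lemmas. The first is the usual construction of expansions in base
$q$, which goes back to R\'enyi \cite{Ren}.

\begin{lem}\label{lem-exp}
Let $1\leq c\leq R$. Then $[0,q^nc]\subset D_n+[0,c]$ for all $n\geq1$, and
every $t\in[0,c]$ can be written as $\sum_{i\geq1}a_iq^{-i}$ with $a_i\in D$.
\end{lem}

\begin{proof}
The bounds on $c$ give $[0,qc]\subset[0,m+c]=D+[0,c]$. So for $t\in[0,c]$ there
is $a_1\in D$ with $qt-a_1\in[0,c]$. Repeating this, we find
$a_1,a_2,\ldots\in D$ with $q^nt-\sum_{i=1}^na_iq^{n-i}\in[0,c]$ for all $n$.
Both assertions follow.
\end{proof}

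The second lemma supplies the points $z$ and $z+1$. Its proof is the classical
Enestr\"om--Kakeya argument, applied to a polynomial of the kind studied by
Brauer \cite{Bra}.

\begin{lem}\label{lem-Q}
There is a polynomial $Q$ such that $Q$ and $Q+1$ are admissible,
$-1<Q(q)\leq0$, and $Q(p)\neq Q(q)$ for every complex number $p\neq q$ with
$|p|\geq1$.
\end{lem}

\begin{proof}
Let $e_0=1$ and $e_{j+1}=qe_j-m$. Then $e_j=R-(R-1)q^j$, which decreases
strictly to $-\infty$. Let $k\geq0$ be the last index with $e_k>0$. Then
$0<qe_k\leq m$, so $d=\lceil qe_k\rceil$ belongs to $\{1,\ldots,m\}$. Put
$$
Q(x)=x^{k+1}-m\sum_{j=1}^{k}x^j-d,\qquad E(x)=\sum_{j=0}^ke_jx^{k-j}.
$$
Both $Q$ and $Q+1$ are admissible, and the recursion for $e_j$ gives
$$
Q(x)=(x-q)E(x)+(qe_k-d).
$$
Hence $Q(q)=qe_k-d\in(-1,0]$, and it remains to see that $E(p)\neq0$ when
$|p|\geq1$. This is clear for $p=1$. For $p\neq1$, write
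$$
(1-p^{-1})\,p^{-k}E(p)=\sum_{j=1}^{k}(e_{j-1}-e_j)(1-p^{-j})+e_k(1-p^{-k-1}).
$$
All $k+1$ terms on the right have non-negative real part. The first of them is a
positive multiple of $1-p^{-1}$, so its real part is positive. Thus $E(p)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-pisot}]
Since $0$ is isolated in $Y=X-X$, there is $\delta>0$ such that all gaps of $X$
are at least $\delta$. Lemma \ref{lem-exp} with $c=1$ gives
$[0,\infty)\subset X+[0,1]$, so all gaps are at most $1$.

\medskip
\emph{Step 1. The set $F=Y\cap[-R,R]$ is finite, and $q$ is an algebraic
integer.}

An interval of length $R$ contains at most $1+R/\delta$ points of $X$. Choose
$u\in\R$ so that $A=X\cap[u-R,u]$ has the largest possible cardinality. Then $A$
is not empty, so $u\geq0$. As $R>1$, we can fix $n$ so large that
$A\subset D_n$ and $u+q^n\leq q^nR$. For every $x'\in X$ we have
$q^nx'+A\subset X$, and the maximality of $A$ forces
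\begin{equation}\label{e-full}
X\cap\bigl(q^nx'+[u-R,u]\bigr)=q^nx'+A .
\end{equation}

Let $x<x'$ be consecutive points of $X$, and let $g=x'-x$. Then
$0\leq u+q^ng\leq q^nR$. By Lemma \ref{lem-exp} with $c=R$, there is $v\in D_n$
with $0\leq u+q^ng-v\leq R$, that is, $v-q^ng\in[u-R,u]$. The point
$$
q^nx+v=q^nx'+(v-q^ng)
$$
belongs to $X$, so \eqref{e-full} gives $v-q^ng\in A$. Thus every gap lies in
the finite set $q^{-n}(D_n-A)$.

A positive element $y$ of $Y=X-X$ is a sum of at most $y/\delta$ gaps. Hence
every bounded subset of $Y$, in particular $F$, is finite. Moreover the gaps
belong to $\Z[q]$, and each of $1,q,q^2,\ldots$ is a sum of gaps. So $\Z[q]$ is
a finitely generated abelian group, which means that $q$ is an algebraic
integer.

\medskip
\emph{Step 2. An expansion with prescribed signs.}

Suppose, for a contradiction, that $q$ has a conjugate $p\neq q$ with
$|p|\geq1$. Let $\sigma:\Q(q)\to\C$ be the field embedding with $\sigma(q)=p$.
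With $Q$ as in Lemma \ref{lem-Q}, put $z=Q(q)$ and $w=1/(Q(p)-Q(q))$. Define a
$\Q$-linear map $\lambda:\Q(q)\to\R$ by
$$
\lambda(x)=\re\bigl(w(\sigma(x)-x)\bigr).
$$
Both $z$ and $z+1$ belong to $Y$, and $\lambda(z)=\lambda(z+1)=1$.

For $i\geq1$ let $b_i=m$ if $\lambda(q^{-i})>0$, and $b_i=0$ otherwise. Then
$t=\sum_{i\geq1}b_iq^{-i}$ lies in $[0,R]$. Since $-1<z\leq0$, either
$t+z\in[0,R]$ or $t+z+1\in(0,1)\subset[0,R]$. So by Lemma \ref{lem-exp} there
are $y_0\in\{z,z+1\}$ and $a_i\in D$ with $t+y_0=\sum_{i\geq1}a_iq^{-i}$. The
integers $\epsilon_i=b_i-a_i$ satisfy
\begin{equation}\label{e-signs}
|\epsilon_i|\leq m,\qquad \epsilon_i\lambda(q^{-i})\geq0,\qquad
y_0+\sum_{i\geq1}\epsilon_iq^{-i}=0 .
\end{equation}
For $n\geq1$ consider the remainder
$$
y_n=q^n\Bigl(y_0+\sum_{i=1}^n\epsilon_iq^{-i}\Bigr)
=-\sum_{i\geq1}\epsilon_{n+i}\,q^{-i}.
$$
The first expression gives $y_n=qy_{n-1}+\epsilon_n$, so $y_n\in Y$ by
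induction. The second gives $|y_n|\leq R$. Hence $y_n\in F$.

\medskip
\emph{Step 3. The contradiction.}

Computing $\lambda(q^{-n}y_n)$ from the definition of $\lambda$, and again by
linearity, we get
\begin{equation}\label{e-two}
\re\bigl(w\,\sigma(y_n)\,p^{-n}\bigr)-q^{-n}y_n\re w
=1+\sum_{i=1}^n\epsilon_i\lambda(q^{-i}).
\end{equation}
The left side is bounded, because $F$ is finite and $|p|\geq1$. The right side
is at least $1$ and is non-decreasing, by \eqref{e-signs}. So both sides
converge to a real number $\alpha\geq1$. Since $q^{-n}y_n\to0$, it follows that
$\re(w\,\sigma(y_n)\,p^{-n})\to\alpha$.

Let $\zeta$ be the limit of a subsequence of $(p^{-n})$. Passing to a further
subsequence on which $y_n$ is constant, we find that
$$
\re\bigl(w\,\sigma(y)\,\zeta\bigr)=\alpha\qquad\text{for some }y\in F .
$$
As $\alpha\neq0$, for each $y$ this equation in $\zeta$ defines either the empty
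set or a straight line missing the origin. Thus \emph{all subsequential limits
of $(p^{-n})$ lie on finitely many lines, none of which passes through $0$.}

If $|p|>1$, this is false because $p^{-n}\to0$. If $|p|=1$, then $p$ is not a
root of unity, since it is a conjugate of $q>1$. Every point of the unit circle
is then a subsequential limit, and finitely many lines cannot cover a circle.
Hence no such $p$ exists, and $q$ is a Pisot number.
\end{proof}

\section{Concluding remarks and a question}\label{S-3}

\subsection{}
Step 1 replaces Section 2 of \cite{Feng}. In our normalization, the maximal
interval is used there to show that $Y$ has finitely many points in each compact
subinterval of $(-R,R)$. One argument by minimal counterexample then reaches the
endpoints $\pm R$, and a second one, in \cite[Lemma 2.1]{Feng}, is needed to
pass beyond them. Both become unnecessary when one looks only at gaps, since the
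gaps are at most $1<R$ and every positive element of $Y$ is a sum of them.

Steps 2 and 3, with Lemma \ref{lem-Q}, replace the theorem of Akiyama and
Komornik. The proof of that theorem in \cite[Section 3]{AK} uses three lemmas
from \cite{EK} and a lemma on complex geometric series, and distinguishes four
cases according to the position of $p$. When $|p|=1$, it also treats finite and
infinite expansions separately. Above, the same expansion and the same identity
\eqref{e-two} serve for every $p$.

\subsection{}
Step 1 also shows that if $q<m+1$ and $0$ is isolated in $Y_m(q)$, then $Y_m(q)$
has no accumulation point in $\R$. For $q=m+1$ this is trivial, because
$Y_m(q)\subset\Z$. So we recover \cite[Theorem 1.6]{Feng} as well.

This finiteness argument does not need the digits to be integers. It applies
unchanged to any finite set $D\subset\R$ with $\min D=0$ whose consecutive
elements differ by at most $1$, provided that $R=(\max D)/(q-1)>1$. Feng's
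result on general iterated function systems \cite[Theorem 1.11]{Feng} also
covers the borderline case $R=1$. That case plays no part in Theorem
\ref{thm-main}, and we have not reproved it.

By contrast, Lemma \ref{lem-Q} and Step 2 rely on the digits being consecutive
integers. Our method therefore does not decide the following question, which is
close to the conjecture of Bandt and Meyer \cite[Section 1]{BM}.

\begin{itemize}
\item Let $D$ be a finite set as above, with $R>1$. Suppose that the values at
$q$ of the polynomials with coefficients in $D$ form a uniformly discrete set.
Must $q$ be a Pisot number?
\end{itemize}

\end{document}
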